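\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PM}{\mathcal P(\mathcal M)}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Fix}{\operatorname{Fix}}

\title{A direct proof of the limit theorems for weakly self-interacting velocity jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Monmarché's theorem that the occupation measure of a weakly self-interacting velocity jump process approaches the set of self-consistent equilibria. It rests on one variance bound and one differential inequality. The same tools show that sinks are selected with positive probability and that saddles are avoided. The original statement of the first result omits the symmetry of the interaction, and we show that it is false without it.
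\textbf{MSC-class:} 60F99, 60J75
\end{abstract}

\section{Introduction}

A velocity jump process alternates straight runs with sudden changes of direction. It serves as a model for swimming bacteria and as a sampling algorithm. In \cite{M}, Monmarché lets the jumps depend on the normalized occupation measure $\mu_t$ of the particle, as Benaïm, Ledoux and Raimond \cite{BLR,BR} had done for the drift of a diffusion, and describes the behaviour of $\mu_t$ in large time.

His proof follows the route opened for diffusions. One shows that $\mu_t$ is an asymptotic pseudotrajectory of a flow on measures, deduces that its limit set is attractor free, and concludes with a free energy and an infinite-dimensional Sard theorem. The detour is needed because $\mu_t$ is in general singular, so that its own free energy is infinite. Saddles are then excluded by means of a stable manifold in a Hilbert space built from the interaction.

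We use none of this theory. We replace each mass $\delta_{X_s}$ in $\mu_t$ by the equilibrium that the particle sees at time $s$. This gives a density $g_t$ at weak distance about $t^{-1/2}$ from $\mu_t$, whose free energy decreases up to an integrable error. The convergence theorem follows at once. For saddles, we show that two independent copies of the process cannot both be very likely to stay near the saddle.

\subsection{The Markovian velocity jump process}

Let $\M$ be a compact connected smooth Riemannian manifold without boundary, of dimension $d\geqslant1$, with normalized volume $\dd x$. The state space is
\[\EE=\{(x,y)\in T\M:\ v_{\min}\leqslant|y|\leqslant v_{\max}\},\]
where $v_{\max}$ may be infinite. We write $\varphi_t$ for the geodesic flow and $D$ for the derivative along it. Given a rate $\lambda$ and a Markov kernel $H$ on $\EE$ that changes only the velocity, the velocity jump process $Z=(X,Y)$ follows $\varphi$ and jumps at rate $\lambda$ according to $H$. Its generator is $D+\lambda(H-I)$.

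For a signed measure $m$, let $mf=\int f\dd m$ and $\|m\|_1=\sup_{\|f\|_\infty\leqslant1}|mf|$. The norm of a kernel, acting on bounded measurable functions, is $\|\cdot\|$, and that of $L^2(\dd x)$ is $|\cdot|$. Measures are identified with their densities. The set $\PM$ of probability measures carries the weak topology, with a metric $d_w$.

\subsection{The self-interacting process}

Let a rate $\lambda^\nu\leqslant\Lambda$ and a kernel $H^\nu$ be given for each $\nu\in\PM$, with generator $L^\nu$ and semigroup $P^\nu_t$. As in \cite{M}, the maps $\nu\mapsto\lambda^\nu$ and $\nu\mapsto H^\nu f$, for $f\in\mathcal C_b(\EE)$, are continuous from $\PM$ to $\mathcal C_b(\EE)$. Set
\[K^\nu=I+\frac{\lambda^\nu}\Lambda(H^\nu-I),\qquad\text{so that}\qquad L^\nu=D+\Lambda(K^\nu-I).\]
Fix an initial weight $r>0$, a measure $\mu_r\in\PM$ and a law for $Z_r$. The self-interacting process $(Z_t)_{t\geqslant r}$ follows $\varphi$ between the rings of a Poisson clock of rate $\Lambda$. At a ring $t$ it jumps according to $K^{\mu_t}$, where
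\[\mu_t=\frac1t\Big(r\mu_r+\int_r^t\delta_{X_s}\dd s\Big).\]
This is the process constructed in \cite[Section 1.2]{M}, with time shifted by $r$. The pair $(Z,\mu)$ is an inhomogeneous Markov process, with filtration $(\F_t)$. Note that
\begin{equation}\label{slow}
\|\mu_s-\mu_t\|_1\leqslant 2(s-t)/s\leqslant2\ln(s/t)\qquad\text{for }s\geqslant t.
\end{equation}

\subsection{Main results}

The first two assumptions are in force throughout the paper.

\begin{hyp}\label{A1}
There are $\lambda_{\min},c>0$ and a probability $p$ on $(0,\infty)$ such that $\lambda_{\min}\leqslant\lambda^\nu\leqslant\Lambda$ and $H^\nu\geqslant cH^0$ for all $\nu$. Here $H^0f(x,y)=\int f(x,s\theta)p(\dd s)\dd\theta$, and $\dd\theta$ is the uniform law on the unit sphere of $T_x\M$.
\end{hyp}

The uniform law on the unit ball, used in \cite{M}, is covered by changing $p$.

\begin{hyp}\label{A2}
There is $C$ such that $\|\lambda^\nu-\lambda^{\nu'}\|_\infty+\|H^\nu-H^{\nu'}\|\leqslant C\|\nu-\nu'\|_1$ for all $\nu,\nu'$.
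\end{hyp}

By Lemma \ref{LemEq} below, $P^\nu$ has a unique invariant law $\Pi(\nu)$. Let $\pi(\nu)$ be its marginal on $\M$, let $\Fix(\pi)$ be the set of fixed points of $\pi$, and let $\Lim(\mu)$ be the set of limit points of $\mu_t$ as $t\to\infty$.

\begin{hyp}\label{A3}
There is a continuous symmetric $W:\M\times\M\to\R$ such that, for all $\nu$, $\pi(\nu)$ has density proportional to $e^{-V_\nu}$, where $V_\nu(x)=\int W(x,u)\nu(\dd u)$.
\end{hyp}

\begin{thm}\label{ThmFix}
Under Assumptions \ref{A1}--\ref{A3}, $\Lim(\mu)$ is almost surely a compact connected subset of $\Fix(\pi)$.
\end{thm}

The free energy of a positive continuous probability density $g$ is
\[J(g)=\frac12\int gV_g\,\dd x+\int g\ln g\,\dd x.\]
A fixed point $g^*$ is a critical point of $J$, since $V_{g^*}+\ln g^*$ is constant. The Hessian there is
\[q(h)=\int\frac{h^2}{g^*}\dd x+\int hV_h\,\dd x,\qquad h\in\mathcal B_0=\Big\{h\in\mathcal C(\M):\int h\,\dd x=0\Big\}.\]
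We call $g^*$ a \emph{sink} if $q(h)>0$ for all $h\neq0$, and \emph{unstable} if $q(h)<0$ for some $h$. The saddles of \cite{M} are the non-degenerate unstable fixed points.

\begin{thm}\label{ThmSink}
Under Assumptions \ref{A1}--\ref{A3}, if $g^*$ is a sink then $\PP(\mu_t\to g^*)>0$.
\end{thm}

\begin{thm}\label{ThmSaddle}
Under Assumptions \ref{A1}--\ref{A3}, if $g^*$ is unstable then $\PP(\mu_t\to g^*)=0$.
\end{thm}

These correspond to Theorems 1, 2 and 3 of \cite{M}. There $W$ is smooth, and for Theorem 3 the saddle is non-degenerate and $W$ is a difference of Mercer kernels. We need none of these conditions.

In one respect our statement is narrower, and it has to be. Theorem 1 of \cite{M} is stated without Assumption \ref{A3}, but its proof invokes \cite[Theorem 2.4]{BR}, where symmetry is a standing hypothesis.

\begin{prop}\label{PropCounter}
There is a process satisfying Assumptions \ref{A1} and \ref{A2} for which $\Lim(\mu)\cap\Fix(\pi)=\emptyset$ with positive probability.
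\end{prop}

What does hold without symmetry is the pseudotrajectory property of \cite[Section 4.1]{M}, which we recover as a by-product. Let $\Psi$ be the semiflow on $\PM$ of the equation $\partial_s\nu_s=\pi(\nu_s)-\nu_s$. It is well defined because $\pi$ is Lipschitz for $\|\cdot\|_1$ (Lemma \ref{LemEq}).

\begin{prop}\label{PropAPT}
Under Assumptions \ref{A1} and \ref{A2}, $\Lim(\mu)$ is compact and connected and, almost surely, for all $s_0>0$,
\[\sup_{0\leqslant s\leqslant s_0}d_w\big(\mu_{te^s},\Psi_s(\mu_t)\big)\underset{t\to\infty}\longrightarrow0.\]
\end{prop}

Several ingredients come from earlier work. The free energy and its decay along $\Psi$ are in \cite{BR}; see also \cite{CRW}. Closest to our proof of Theorem \ref{ThmFix} is \cite{KK}, where, for convex interactions on $\R^d$, $\mu_t$ is compared with a deterministic Euler scheme started from a regularized measure. Our $g_t$ is instead driven by $\mu_t$ itself, so nothing has to be regularized or restarted. Removing the noise from the iterates is a familiar device in stochastic optimization (see e.g.\ \cite{Mania}), and treating Markovian noise through a Poisson equation goes back to \cite{MP}.

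For Theorem \ref{ThmSaddle}, expressing the unstable coordinate through the future noise is an idea of \cite{BD}; see \cite{RT} for corrections and extensions. Two trajectories, with mirrored noises and over a finite horizon, are compared in \cite{Jin}. Exponentially weighted norms belong to the Lyapunov--Perron method, applied to stochastic recursions in \cite{QMMZ}. The example behind Proposition \ref{PropCounter} is adapted from the rotating diffusions of \cite[Section 4]{BLR}.

\subsection{Organization of the paper}

Section \ref{SecPrelim} deals with the frozen dynamics. Theorem \ref{ThmFix} and Proposition \ref{PropAPT} are proved in Sections \ref{SecAv} and \ref{SecFix}. Theorems \ref{ThmSink} and \ref{ThmSaddle} are proved in Sections \ref{SecSink} and \ref{SecSaddle}, and Proposition \ref{PropCounter} in Section \ref{SecCounter}. The toy model of \cite[Theorem 4]{M}, an application of these results, is not revisited. Constants $C$ may change from line to line. They never depend on time or on the state of the process.

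\section{Preliminary results}\label{SecPrelim}

By Assumptions \ref{A1} and \ref{A2}, with $a=c\lambda_{\min}/\Lambda$,
\[K^\nu\geqslant aH^0\qquad\text{and}\qquad\|K^\nu-K^{\nu'}\|\leqslant C\|\nu-\nu'\|_1.\]

\subsection{Dependency on $\nu$}

\begin{lem}\label{LemCoupling}
We have $\|P_t^\nu-P_t^{\nu'}\|\leqslant Ct\|\nu-\nu'\|_1$. Moreover, given $\F_t$, the law of $(Z_s)_{t\leqslant s\leqslant t+\ell}$ is within total variation distance $C\ell^2/t$ of the law of the Markov process with generator $L^{\mu_t}$ started at $Z_t$.
\end{lem}

\begin{proof}
Run two processes from the same point with the same clock, coupling their jumps optimally as long as they agree. If the measures driving them stay within distance $\varepsilon$, they split at a given ring with probability at most $C\varepsilon$. So they split during a period of length $\ell$ with probability at most $C\Lambda\ell\varepsilon$. This proves the first claim. For the second, take $\varepsilon=2\ell/t$, by \eqref{slow}.
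\end{proof}

\subsection{Equilibrium}

\begin{lem}\label{LemEq}
Each $P^\nu$ has a unique invariant law $\Pi(\nu)$. The map $\pi$ is Lipschitz for $\|\cdot\|_1$ and weakly continuous. For every measurable $f$ with $\|f\|_\infty\leqslant1$ there are functions $u^\nu$ on $\EE$ such that $\|u^\nu\|_\infty\leqslant C$, $\|u^\nu-u^{\nu'}\|_\infty\leqslant C\|\nu-\nu'\|_1$ and
\begin{equation}\label{Poisson}
u^\nu-P^\nu_\ell u^\nu=\int_0^\ell P_s^\nu\big(f-\Pi(\nu)f\big)\dd s\qquad\text{for all }\ell\geqslant0.
\end{equation}
\end{lem}

\begin{proof}
Consider the Markov kernel $U^\nu=\int_0^\infty e^{-t}P_t^\nu\dd t$. It is Lipschitz in $\nu$ by Lemma \ref{LemCoupling}. Summing over the number of rings gives
\begin{equation}\label{series}
U^\nu=\sum_{n\geqslant0}G(\Lambda K^\nu G)^n,\qquad\text{where}\quad Gf=\int_0^\infty e^{-(1+\Lambda)t}f\circ\varphi_t\,\dd t.
\end{equation}
Under $H^0G$, the position moves from $x$ to $\exp_x(ts\theta)$. The length $ts$ has a density bounded below on $[0,1]$ and $\theta$ is uniform. Hence the new position has a density bounded below on a ball of radius $\delta$ around $x$, with $\delta$ and the bound independent of $x$. Since $\M$ is compact and connected, after some fixed number $n$ of such steps the position has a density bounded below on all of $\M$.

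Now $H^0Gf$ depends only on the position. Keeping the term $n+1$ in \eqref{series} and using $K^\nu\geqslant aH^0$, we get
\[U^\nu f\geqslant\kappa\,mf\qquad\text{for all }f\geqslant0,\]
where $\kappa\in(0,1)$ and the probability $m$, proportional to $\dd x\,H^0G$, do not depend on $\nu$.

Therefore $N^\nu f=U^\nu f-\kappa\,mf$ defines a positive kernel of mass $1-\kappa$, and
\[R^\nu=(I-N^\nu)^{-1}=\sum_{n\geqslant0}(N^\nu)^n\]
is bounded and Lipschitz in $\nu$. A probability $\Pi$ is invariant for $U^\nu$ if and only if $\Pi(I-N^\nu)=\kappa m$. The only solution is the probability $\Pi(\nu)=\kappa mR^\nu$, which is Lipschitz in $\nu$. It is invariant for $P_t^\nu$, because $P^\nu_t$ commutes with $U^\nu$. Conversely, a law invariant for $P^\nu$ is invariant for $U^\nu$. The two series converge uniformly in $\nu$, and their terms map a given $f\in\mathcal C_b(\EE)$ to an element of $\mathcal C_b(\EE)$ that is continuous in $\nu$. So $\pi$ is weakly continuous.

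Finally, set $\tilde f=f-\Pi(\nu)f$, $w=R^\nu\tilde f$ and $u^\nu=U^\nu w$. The two bounds on $u^\nu$ are clear. Since $\kappa\,mw=\Pi(\nu)\tilde f=0$, we have $w-u^\nu=\tilde f$. The function $t\mapsto P_t^\nu u^\nu=e^t\int_t^\infty e^{-s}P_s^\nu w\,\dd s$ has derivative $P^\nu_t(u^\nu-w)=-P_t^\nu\tilde f$ almost everywhere, which gives \eqref{Poisson}.
\end{proof}

\section{The long-time behaviour}

Fix $T\geqslant r$, and write $\PP_T$ and $\E_T$ for conditioning on $\F_T$. All the randomness will enter through the signed measure
\[S_t=\int_T^t\big(\delta_{X_s}-\pi(\mu_s)\big)\dd s,\qquad t\geqslant T.\]

\subsection{Averaging}\label{SecAv}

Let $f$ be a measurable function on $\M$ with $\|f\|_\infty\leqslant1$, and let $u^\nu$ be given by Lemma \ref{LemEq}. For $\ell\geqslant1$ and $t_n=T+n\ell$, set
\[D_n=\int_{t_n}^{t_{n+1}}\big(f(X_s)-\pi(\mu_s)f\big)\dd s+u^{\mu_{t_{n+1}}}(Z_{t_{n+1}})-u^{\mu_{t_n}}(Z_{t_n})\]
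and $\Delta_n=D_n-\E(D_n\mid\F_{t_n})$.

\begin{lem}\label{LemAv}
The martingale increments $\Delta_n$ satisfy $|\Delta_n|\leqslant C_\ell$, $|D_n-\Delta_n|\leqslant C_\ell/t_n$ and
\begin{equation}\label{mart}
\Big|S_tf-\sum_{n:\ t_{n+1}\leqslant t}\Delta_n\Big|\leqslant C_\ell\big(1+\ln(t/T)\big).
\end{equation}
In particular,
\begin{equation}\label{var}
\E_T\big((S_tf)^2\big)\leqslant Ct.
\end{equation}
\end{lem}

\begin{proof}
Clearly $|D_n|\leqslant C_\ell$. In $\E(D_n\mid\F_{t_n})$, first replace $\mu_s$ and $\mu_{t_{n+1}}$ by $\mu_{t_n}$, and then replace $Z$ by the Markov process with generator $L^{\mu_{t_n}}$. By \eqref{slow} and Lemmas \ref{LemEq} and \ref{LemCoupling}, each replacement costs at most $C_\ell/t_n$. The resulting expectation is zero by \eqref{Poisson}. Summing over $n$, the terms in $u$ telescope and we get \eqref{mart}. For \eqref{var}, take $\ell=1$ and use the orthogonality of the $\Delta_n$.
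\end{proof}

To pass from integrals to limits we use a form of Barbalat's lemma. If $h(t)\geqslant0$ is a $k$-Lipschitz function of $\ln t$, then $h\geqslant h(t)/2$ on $[t,te^{h(t)/2k}]$, so that
\begin{equation}\label{barb}
h(t)^3\leqslant8k\int_t^\infty h(s)^2\,\frac{\dd s}s.
\end{equation}
This applies to $h(t)=|S_tf|/t$ with $k=4$. By \eqref{var}, $\E_T\int_T^\infty h(s)^2\dd s/s\leqslant C/T$. Hence
\begin{equation}\label{LLN}
\frac{S_tf}t\to0\ \text{ almost surely},\qquad\text{and}\qquad\E_T\Big(\sup_{t\geqslant T}\frac{|S_tf|^3}{t^3}\Big)\leqslant\frac CT.
\end{equation}

\subsection{Convergence toward fixed points}\label{SecFix}

Choose $g_T\in\PM$, and define
\[g_t=\frac1t\Big(Tg_T+\int_T^t\pi(\mu_s)\dd s\Big).\]
Then
\begin{equation}\label{ODE}
t\,\partial_tg_t=\pi(\mu_t)-g_t,\qquad\qquad\xi_t:=\mu_t-g_t=\frac{T(\mu_T-g_T)+S_t}t.
\end{equation}
Applying \eqref{LLN} to a countable dense subset of the unit ball of $\mathcal C(\M)$, we see that $\xi_t\to0$ weakly, almost surely.

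\begin{proof}[Proof of Proposition \ref{PropAPT}]
The set $\Lim(\mu)$ is the decreasing intersection of the compact connected sets $\overline{\{\mu_s:s\geqslant t\}}$, so it is compact and connected.

The paths $s\mapsto\mu_{te^s}$ and $s\mapsto\Psi_s(\mu_t)$ are $2$-Lipschitz for $\|\cdot\|_1$. By Ascoli's theorem, any sequence $t_k\to\infty$ has a subsequence along which both converge locally uniformly for $d_w$. The two limits start at the same point. Both solve $\nu_s=\nu_0+\int_0^s(\pi(\nu_v)-\nu_v)\dd v$, by \eqref{ODE}, the convergence of $\xi_t$ and the weak continuity of $\pi$. As $\pi$ is Lipschitz, they are equal by Gronwall's lemma.
\end{proof}

For the rest of this section, Assumption \ref{A3} holds. Let $\mathcal K$ be the closed convex hull in $\mathcal C(\M)$ of the densities $\pi(\nu)$. It is compact, since $\nu\mapsto V_\nu$ is continuous from $\PM$ to $\mathcal C(\M)$. Its elements take values in $[1/B,B]$, where $B=e^{2\|W\|_\infty}$. We take $g_T\in\mathcal K$, so that $g_t\in\mathcal K$ for all $t$.

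Applying \eqref{var} to $f=W(x,\cdot)$ and integrating in $x$ gives $\E_T|V_{S_t}|^2\leqslant Ct$. Hence
\begin{equation}\label{noise}
\E_T\int_T^\infty|V_{\xi_t}|^2\,\frac{\dd t}t\ \leqslant\ |V_{\mu_T}-V_{g_T}|^2+\frac CT.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmFix}]
Write $\pi_t=\pi(\mu_t)$. Up to an additive constant, $V_{g_t}$ equals $-\ln\pi_t-V_{\xi_t}$. Using the symmetry of $W$ in the first line,
\begin{align}
t\,\partial_tJ(g_t)&=\int(V_{g_t}+\ln g_t)(\pi_t-g_t)\,\dd x\notag\\
&=-\int(\ln\pi_t-\ln g_t)(\pi_t-g_t)\,\dd x-\int V_{\xi_t}(\pi_t-g_t)\,\dd x\notag\\
&\leqslant-\frac1B|\pi_t-g_t|^2+|V_{\xi_t}|\,|\pi_t-g_t|\notag\\
&\leqslant-\frac1{2B}|\pi_t-g_t|^2+\frac B2|V_{\xi_t}|^2.\label{dissip}
\end{align}
Since $J$ is bounded on $\mathcal K$, \eqref{noise} and \eqref{dissip} show that $\int_T^\infty|\pi_t-g_t|^2\dd t/t<\infty$ almost surely. By \eqref{slow}, \eqref{ODE} and the formula for $\pi$, the function $|\pi_t-g_t|$ is Lipschitz in $\ln t$. So it tends to $0$ by \eqref{barb}. Thus $\pi(\mu_t)-\mu_t=(\pi_t-g_t)-\xi_t\to0$ weakly, and every limit point of $\mu_t$ is fixed by the continuous map $\pi$. Compactness and connectedness were shown above.
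\end{proof}

\subsection{Convergence toward sinks}\label{SecSink}

We first show that the particle can be steered. Assumption \ref{A3} plays no role in this lemma.

\begin{lem}\label{LemSteer}
Let $\mathcal U\subset\PM$ be open and non-empty. For every large enough $\ell$ there is $p_\ell>0$ such that, for all $t\geqslant r$,
\[\PP\Big(\frac1\ell\int_t^{t+\ell}\delta_{X_s}\dd s\in\mathcal U\ \Big|\ \F_t\Big)\geqslant p_\ell.\]
\end{lem}

\begin{proof}
Pick a finitely supported measure $\sum_ib_i\delta_{x_i}$ in $\mathcal U$. Cut $[t,t+\ell]$ into consecutive intervals $I_i$ of lengths $b_i\ell$. Fix a speed $s_0>0$ in the support of $p$, and a small $h>0$. At a ring in $I_i$, at position $x$, call a velocity $v$ \emph{good} if
\[\dist(\exp_x(\tau v),x_i)\leqslant|\dist(x,x_i)-\tau s_0|+s_0h/2\qquad\text{for all }\tau\in[0,2h].\]
A vector of norm $s_0$ along a minimizing geodesic from $x$ to $x_i$ satisfies this without the last term. By uniform continuity of $\exp$, all vectors in a ball of fixed radius around it are good. Since $K^\nu\geqslant aH^0$, the new velocity is good with probability bounded below. So, with conditional probability at least some $p_\ell>0$, all waiting times up to the first ring after $t+\ell$ lie in $[h,2h]$ and all velocities drawn in $[t,t+\ell]$ are good.

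On this event, consider a run that starts in $I_i$. If it starts at distance at least $2s_0h$ from $x_i$, it reduces this distance by at least $s_0h/2$. If it starts within $5s_0h/2$ of $x_i$, it ends within $5s_0h/2$ and stays within $3s_0h$ meanwhile. Hence $\dist(X_s,x_i)\leqslant3s_0h$ throughout $I_i$, except for an initial period of length at most $2h+4\operatorname{diam}(\M)/s_0$. It remains to take $h$ small and then $\ell$ large.
\end{proof}

Next, fix $g^*\in\Fix(\pi)$. Equip $L^2(\dd x)$ with the equivalent scalar product $\langle h,k\rangle_*=\int hk/g^*\,\dd x$, and let $\mathcal H$ be the subspace of functions with zero integral. Set
\[\Sigma v=g^*\Big(v-\int vg^*\dd x\Big),\qquad\qquad Ah=-h-\Sigma V_h.\]
For $h\in\mathcal H$ we have $\langle\Sigma v,h\rangle_*=\int vh\,\dd x$. So $A$ is self-adjoint on $\mathcal H$, and $\langle Ah,h\rangle_*=-q(h)$. The operator $A+I$ is compact with values in $\mathcal B_0$. Thus the spectrum of $A$ is countable, and its points other than $-1$ are eigenvalues with eigenfunctions in $\mathcal B_0$. If $\alpha$ denotes the maximum of the spectrum, it follows that $\alpha<0$ when $g^*$ is a sink and $\alpha>0$ when $g^*$ is unstable.

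\begin{proof}[Proof of Theorem \ref{ThmSink}]
The Hessian of $J$ at $g$ is $q(h)+\int h^2(1/g-1/g^*)\dd x$, and $q(h)\geqslant|\alpha|\,|h|_*^2$. So, for small $\varepsilon$, $J$ is strictly convex on
\[\mathcal K_\varepsilon=\{g\in\mathcal K:\ \|g-g^*\|_\infty\leqslant\varepsilon\}.\]
Then $g^*$ is the only fixed point in $\mathcal K_\varepsilon$ and the only minimizer of $J$ there. By compactness, there is $\eta>0$ such that $J(g)\geqslant J(g^*)+\eta$ whenever $g\in\mathcal K$ and $\|g-g^*\|_\infty=\varepsilon$.

Take $g_T=g^*$. By Lemma \ref{LemSteer}, for large $T$ the right-hand side of \eqref{noise} is at most $\eta/B$ with positive probability. On that event, Markov's inequality gives
\[\PP_T\Big(\frac B2\int_T^\infty|V_{\xi_t}|^2\frac{\dd t}t<\eta\Big)\geqslant\frac12.\]
When the inequality inside holds, \eqref{dissip} gives $J(g_t)<J(g^*)+\eta$ for all $t\geqslant T$, so $g_t$ never leaves $\mathcal K_\varepsilon$. Since $\xi_t\to0$, Theorem \ref{ThmFix} then yields $\Lim(\mu)\subset\mathcal K_\varepsilon\cap\Fix(\pi)=\{g^*\}$.
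\end{proof}

\subsection{Non-convergence toward saddles}\label{SecSaddle}

Let $g^*$ be unstable. Take $\psi\in\mathcal B_0$ with $A\psi=\alpha\psi$ and $f:=V_\psi$ of sup norm $1$. The function $f$ is not constant, because $\Sigma f=-(1+\alpha)\psi\neq0$. Fix $b\in(0,\alpha)$ outside the spectrum of $A$.

Given $\F_T$, consider two independent copies of the process after time $T$, the second one marked with primes, and take $g_T=g_T'=g^*$. Set
\[h_t=g_t-g_t',\qquad\zeta_t=\frac{V_{S_t}-V_{S_t'}}t,\qquad\Theta=\int_T^\infty\Big(\frac Tt\Big)^\alpha\,\frac{S_tf-S_t'f}t\,\frac{\dd t}t.\]
For a path $k$ in $L^2(\dd x)$, write $[k]^2=\int_T^\infty(T/t)^{2b}|k_t|_*^2\,\dd t/t$. The bound $\E_T|V_{S_t}|^2\leqslant Ct$ gives
\begin{equation}\label{zeta}
\E_T\big([\zeta]^2\big)\leqslant C/T.
\end{equation}
Let $E_T^\delta$ be the event that $\|V_{\mu_t}-V_{g^*}\|_\infty\leqslant\delta$ for all $t\geqslant T$. The next two lemmas show that $\Theta$ is much smaller than $T^{-1/2}$ if both copies stay near $g^*$, whereas it has a fair chance of being of that order.

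\begin{lem}\label{LemSmall}
For every small $\varepsilon>0$ there is $\delta>0$ such that $|\Theta|\leqslant C\varepsilon[\zeta]$ whenever both copies realize $E_T^\delta$. Here $C$ does not depend on $\varepsilon$, and $\delta$ does not depend on $T$.
\end{lem}

\begin{proof}
The map $\gamma(V)=e^{-V}/\int e^{-V}\dd x$ has differential $v\mapsto-\gamma(V)\big(v-\int v\gamma(V)\dd x\big)$. As an operator on $L^2(\dd x)$, this differential is continuous in $V\in\mathcal C(\M)$ and equals $-\Sigma$ at $V_{g^*}$. Also $V_{\mu_t}-V_{\mu'_t}=V_{h_t}+\zeta_t$. So, for $\delta$ small enough and in the time variable $\tau=\ln(t/T)$, \eqref{ODE} gives
\begin{equation}\label{lin}
\partial_\tau h=Ah-\Sigma\zeta+\chi,\qquad|\chi|_*\leqslant\varepsilon\big(|h|_*+|\zeta|_*\big),\qquad h|_{\tau=0}=0.
\end{equation}
Both $h$ and $\partial_\tau h$ are bounded. Let $k=e^{-b\tau}h$, which vanishes at $\tau=0$ and at infinity. As $A$ is self-adjoint, $2\langle\partial_\tau k,(A-b)k\rangle_*$ is the derivative of $\langle k,(A-b)k\rangle_*$, so its integral is zero. Therefore
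\[[\chi-\Sigma\zeta]^2=\int_0^\infty|\partial_\tau k-(A-b)k|_*^2\,\dd\tau\ \geqslant\ \int_0^\infty|(A-b)k|_*^2\,\dd\tau\ \geqslant\ \frac{[h]^2}C,\]
since $A-b$ is invertible. With \eqref{lin}, this gives $[h]\leqslant C[\zeta]+C\varepsilon[h]$. For small $\varepsilon$ we deduce $[h]\leqslant C[\zeta]$, and then $[\chi]\leqslant C\varepsilon[\zeta]$.

The function $e^{-\alpha\tau}\langle h,\psi\rangle_*$ also vanishes at $0$ and at infinity. Integrating its derivative,
\[\int_0^\infty e^{-\alpha\tau}\langle\Sigma\zeta,\psi\rangle_*\dd\tau=\int_0^\infty e^{-\alpha\tau}\langle\chi,\psi\rangle_*\dd\tau.\]
By symmetry of $W$, $\langle\Sigma\zeta_t,\psi\rangle_*=(S_tf-S'_tf)/t$, so the left-hand side is $\Theta$. Since $b<\alpha$, the Cauchy--Schwarz inequality bounds the right-hand side by $C[\chi]$.
\end{proof}

\begin{lem}\label{LemLarge}
There are $c_1,c_2>0$ such that $\PP_T\big(|\Theta|\geqslant c_1T^{-1/2}\big)\geqslant c_2$ for all large $T$.
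\end{lem}

\begin{proof}
We use the notation of Lemma \ref{LemAv} for our function $f$. Since $f$ is not constant and $\pi(\nu)\geqslant1/B$, there is $\beta>0$ such that $\pi(\nu)f\leqslant\max f-2\beta$ for all $\nu$. Apply Lemma \ref{LemSteer} to $\mathcal U=\{\nu:\nu f>\max f-\beta\}$. With conditional probability at least $p_\ell$, we get $D_n\geqslant\beta\ell-2\sup_\nu\|u^\nu\|_\infty$. Fix $\ell$ so large that this lower bound is at least $2$. For large $T$ we have $|D_n-\Delta_n|\leqslant1$, and hence $\E_T(\Delta_n^2)\geqslant p_\ell$ for all $n$.

Integrating \eqref{mart} against $T^\alpha t^{-2-\alpha}\dd t$ gives $|\Theta-N|\leqslant C/T$, where
\[N=\sum_{n\geqslant0}w_n(\Delta_n-\Delta_n'),\qquad w_n=\frac{T^\alpha}{(1+\alpha)\,t_{n+1}^{1+\alpha}}.\]
For $T\geqslant\ell$, the sum $\sum w_n^2$ lies between two positive multiples of $1/T$. Orthogonality and independence give $\E_T(N^2)\geqslant2p_\ell\sum w_n^2$. The increments $\Delta_n-\Delta'_n$ are bounded, so Burkholder's inequality gives $\E_T(N^4)\leqslant C(\sum w_n^2)^2$. By the Paley--Zygmund inequality,
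\[\PP_T\Big(N^2\geqslant\frac12\E_T(N^2)\Big)\geqslant\frac{\big(\E_T(N^2)\big)^2}{4\,\E_T(N^4)},\]
and the right-hand side is bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSaddle}]
By \eqref{zeta} and Markov's inequality, we can fix $\varepsilon$ so small that $\PP_T\big(C\varepsilon[\zeta]\geqslant c_1T^{-1/2}\big)\leqslant c_2/2$ for all $T$, with $C$ as in Lemma \ref{LemSmall}. Take the corresponding $\delta$. By Lemma \ref{LemLarge}, for large $T$ we have $|\Theta|>C\varepsilon[\zeta]$ with conditional probability at least $c_2/2$. In that case one of the two copies fails to realize $E_T^\delta$. By independence,
\[\PP_T(E_T^\delta)^2\leqslant1-c_2/2.\]
For $T\geqslant T_0$ we have $E_{T_0}^\delta\subset E_T^\delta$. By Lévy's zero--one law, $\PP_T(E_{T_0}^\delta)$ converges almost surely to the indicator of $E_{T_0}^\delta$ as $T\to\infty$. This indicator is thus less than $1$, which means $\PP(E_{T_0}^\delta)=0$. Finally, $\{\mu_t\to g^*\}$ is contained in the union of the events $E_{T_0}^\delta$ over integers $T_0\geqslant r$.
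\end{proof}

\section{A non-symmetric interaction}\label{SecCounter}

\begin{proof}[Proof of Proposition \ref{PropCounter}]
Let $\M=\R/2\pi\mathbb Z$ and $\EE=\M\times[-1,1]$. For $\rho>0$, set
\[V_\nu(x)=-\rho\int\cos\Big(x-u-\frac\pi6\Big)\nu(\dd u).\]
The velocity is reversed at rate $(yV_\nu'(x))_+$, and it is redrawn uniformly in $[-1,1]$ at rate $1$. Assumptions \ref{A1} and \ref{A2} hold, with $1\leqslant\lambda^\nu\leqslant1+\rho$.

Let $\Pi$ be the probability proportional to $e^{-V_\nu(x)}\dd x\,\dd y$. Integration by parts in $x$ and the identity $(s)_+-(-s)_+=s$ give $\Pi L^\nu u=0$ for every bounded $u$ that is Lipschitz along the flow. By \eqref{series}, $u=U^\nu f$ is such a function and satisfies $u-L^\nu u=f$ almost everywhere. So $\Pi U^\nu=\Pi$, and therefore $\pi(\nu)\propto e^{-V_\nu}$.

Write $z(\nu)=\int e^{ix}\nu(\dd x)$ and $\sigma(s)=\int\cos(x)e^{s\cos x}\dd x\big/\int e^{s\cos x}\dd x$. When $z=z(\nu)\neq0$,
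\[z(\pi(\nu))=e^{i\pi/6}\,\sigma(\rho|z|)\,\frac z{|z|},\]
which differs from $z$. So every fixed point has $z(\nu)=0$. As $\sigma(s)\to1$ when $s\to\infty$, we can choose $\rho$ such that $\sigma(s)\geqslant3/4$ for all $s\geqslant2\rho/5$.

Take $g_T=\mu_T$, and put $z_t=z(\mu_t)$ and $w_t=z(g_t)$, so that $z_t-w_t=z(S_t)/t$. By Lemma \ref{LemSteer} and \eqref{LLN}, for large $T$ the event
\[|w_T|>\frac12\qquad\text{and}\qquad\sup_{t\geqslant T}|z_t-w_t|\leqslant\frac1{10}\]
has positive probability. On this event, suppose that $|w_t|=1/2$ at some time $t$. Then $|z_t|\geqslant2/5$, and the angle between $z_t$ and $w_t$ is at most $\arcsin(1/5)<\pi/12$. So \eqref{ODE} gives
\[t\,\partial_t|w_t|\ \geqslant\ \frac34\cos\frac\pi4-\frac12\ >\ 0.\]
Hence $|w_t|$ never comes down to $1/2$, and $|z_t|\geqslant2/5$ for all $t\geqslant T$. No limit point of $\mu_t$ is then a fixed point.
\end{proof}

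\end{document}
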